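\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\Y{\tilde{Y}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Parity and stable sheaves on Enriques surfaces]{A note on parity and the existence of stable sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nuer's theorem that a generically polarized Enriques surface carries semistable sheaves with Mukai vector $mv_0$ whenever $v_0$ is primitive of positive rank and $v_0^2\geq -1$. The main step is to write down a line bundle of odd Euler characteristic on a moduli space of sheaves on the K3 cover which is invariant under the covering involution. The involution must then fix a stable sheaf, and this sheaf descends. No reduction of the rank is needed, and the surface may be nodal.
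\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The first question about a moduli space of sheaves is whether it has any points. On K3 surfaces this was settled by 2001, through the work of Mukai, O'Grady, Yoshioka and others \cite{Muk87,OG97,Yos01}. For the moduli space $M_{H,Y}(v)$ of Gieseker-semistable sheaves on a complex Enriques surface $Y$, the answer took more than a decade longer.

For unnodal $Y$, Yoshioka \cite{Yos03} treated odd rank by comparing virtual Hodge polynomials under a Fourier--Mukai transform. Hauzer \cite{Hau10} used the same method to reduce even rank to ranks $2$ and $4$. Rank $2$ had essentially been done by Kim \cite{Kim06}, and Nuer \cite{Nue14} finished the proof with a Serre construction in rank $4$. Yoshioka \cite{Yos17} then found a second proof, which avoids rank $4$, and extended the result to nodal surfaces. That proof has four parts: the virtual Hodge polynomial is independent of the twisted polarization; a certain reflection functor preserves stability; a case analysis in the Mukai lattice lowers the rank to $1$ or $2$; and stable sheaves of rank $2$ are constructed separately.

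There is a more direct route. Let $\pi\colon\Y\to Y$ be the K3 cover and $\iota$ its involution. A stable sheaf on $\Y$ that is fixed by $\iota^*$ descends to $Y$. The difficulty is that $\iota^*$ may preserve a moduli space on $\Y$ without fixing any of its points. This happens for the Hilbert scheme $\Y^{[n]}$ with $n$ odd, and for many moduli spaces of higher rank \cite[Proposition 4.1 and Theorem 5.3]{OS11}. In this note we exclude such free actions, for the Mukai vectors that matter, by computing one Euler characteristic modulo $2$.

\subsection{Summary of main results}
We prove the following statement. For unnodal $Y$ it is the main theorem of \cite{Nue14}.

\begin{Thm}\label{main}
Let $Y$ be any complex Enriques surface. Suppose that the Mukai vector $v_0$ is primitive, has positive rank and satisfies $v_0^2\geq-1$, and that the polarization $H$ is generic for $v_0$. Then $M_{H,Y}(mv_0)\neq\varnothing$ for every $m\geq1$.
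\end{Thm}

The proof is in Section \ref{sec:proof}. By a standard specialization we may assume that $\Pic(\Y)=\pi^*\Pic(Y)$. The vector $\pi^*v_0$ is either primitive or twice a primitive vector $w$. In the second case we push forward a stable sheaf of class $w$. In the first case we use the following result, proved in Section \ref{sec:fixed}.

\begin{Thm}\label{fixed}
Let $v$ be a Mukai vector of positive rank on $Y$ with $v^2\geq-1$. Suppose that $\pi^*v$ is primitive and that $\pi^*H$ is generic for $\pi^*v$. Then there is a $\pi^*H$-stable sheaf $F$ on $\Y$ with $v(F)=\pi^*v$ and $\iota^*F\cong F$.
\end{Thm}

A line bundle that is invariant under a free involution has even Euler characteristic. So it is enough to find an invariant line bundle on $M_{\pi^*H,\Y}(\pi^*v)$ whose Euler characteristic is odd. Lemma \ref{odd} supplies one by an explicit formula.

None of the four parts of the earlier proof is used, nor is any existence result for sheaves on Enriques surfaces. Besides general moduli theory and the local Torelli theorem, we quote the structure theorem for moduli spaces on K3 surfaces and their Riemann--Roch formula. These are substantial but standard results, stated in Section \ref{sec:K3}. They make no reference to an involution, and they hold just as well in the examples above where $\iota^*$ acts freely.

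\subsection{Acknowledgement of earlier ideas}
The relation between $M_{H,Y}(v)$ and the fixed locus of $\iota^*$ is due to Kim \cite{Kim98}. Oguiso and Schr\"oer \cite[Proposition 2.4]{OS11} used $\chi(\OO_M)$ to obstruct free actions on a hyperk\"ahler manifold $M$. The closest precedent for our argument is Reede's \cite[Proposition 2.7]{Ree24}, where the oddness of $\chi(\OO_M)$ yields a fixed point, and hence twisted sheaves on certain Enriques surfaces. In odd rank our argument is the same as his. In even rank $\chi(\OO_M)$ is even, and the contribution of this note is the line bundle that replaces $\OO_M$. Free automorphisms of manifolds of $K3^{[n]}$-type have recently been classified by Macr\`i and Mongardi \cite{MM26} using birational contractions; we do not need their result. The specialization in Lemma \ref{special} follows \cite[Section 3]{Yos17}, and the divisibility statement in Lemma \ref{pullback} is \cite[Lemma 2.5]{Hau10}.

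\section{Review: Moduli of sheaves on the K3 cover}\label{sec:K3}

We work over $\C$, and (semi)stability is always meant in the sense of Gieseker.

\subsection*{Mukai vectors}
The Mukai vector of a sheaf $E$ on a K3 or Enriques surface is $v(E)=\ch(E)\sqrt{\td}$. We write it as $(r,c,s)$, where $r$ is the rank and $c$ is the numerical first Chern class. The Mukai pairing is
\[
\bigl((r,c,s),(r',c',s')\bigr)=c.c'-rs'-r's .
\]
On $\Y$ the Mukai vectors form the lattice $\Z\oplus\Pic(\Y)\oplus\Z$. On $Y$ they are the triples with
\[
r\in\Z,\qquad c\in\Num(Y)\cong U\oplus E_8(-1),\qquad a:=s+\tfrac r2\in\Z ,
\]
the integer $a$ being the Euler characteristic. Thus $v$ is primitive exactly when $\gcd(r,c,a)=1$. As in \cite{Nue14}, fixing $v$ fixes the determinant only up to $K_Y$. Pull-back is injective on Mukai vectors, and
\begin{equation}\label{pi}
\pi^*(r,c,s)=(r,\pi^*c,2s),\qquad v(\pi^*E)=\pi^*v(E),\qquad(\pi^*u,\pi^*v)=2(u,v).
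\end{equation}

\subsection*{Generic polarizations}
For a Mukai vector $v$ of rank $r>0$ put $b(v)=r^2\Delta/4$, where the discriminant $\Delta$ equals $v^2+r^2$ on an Enriques surface and $v^2+2r^2$ on a K3 surface. If $r\geq2$, a \emph{wall} for $v$ is a hyperplane $\xi^\perp$, where $\xi$ is a numerical divisor class with $-b(v)\leq\xi^2<0$. If $r=1$ there are no walls. A polarization is \emph{generic} for $v$ if it lies on no wall. This is the definition of \cite[Section 4.C]{HL} and \cite{Nue14}. Since $b(mv)=m^4b(v)$, a polarization that is generic for $mv$ is also generic for $v$.

\subsection*{Moduli spaces on K3 surfaces}
For the next theorem see \cite[Theorem 8.1]{Yos01}, which builds on \cite{Muk87,OG97}. The case $n=1$ of (b) is in \cite{Muk87}.

\begin{Thm}\label{K3}
Let $X$ be a projective K3 surface, $w$ a primitive Mukai vector of positive rank with $w^2=2n-2\geq-2$, and $A$ a polarization generic for $w$. Put $M=M_{A,X}(w)$.
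\begin{enumerate}
\item $M$ is a non-empty smooth projective variety parametrizing stable sheaves. It is a point if $n=0$, and is deformation equivalent to $X^{[n]}$ if $n\geq1$.
\item Let $n\geq1$, and let $\EE$ be a quasi-universal family on $M\times X$ of similitude $\rho$. For $x=(x_0,x_1,x_2)\in w^\perp\subset H^*(X,\Z)$ put $x^\vee=(x_0,-x_1,x_2)$, and let $\theta(x)$ be the component in $H^2$ of
\[
\tfrac1\rho\,p_{M*}\Bigl(\ch(\EE)\cdot p_X^*\bigl(x^\vee\sqrt{\td(X)}\bigr)\Bigr).
\]
Then $\theta\colon w^\perp\to H^2(M,\Z)$ is a morphism of integral Hodge structures that does not depend on $\EE$, and $q(\theta(x))=x^2$. Here $q$ is the Beauville--Bogomolov form, which for $n=1$ is the intersection form.
\end{enumerate}
\end{Thm}

The Riemann--Roch formula on such a variety is due to Ellingsrud, G\"ottsche and Lehn \cite{EGL01}; see also \cite[Example 23.19]{GHJ}.

\begin{Thm}\label{RR}
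Let $M$ be a smooth projective variety deformation equivalent to the Hilbert scheme of $n\geq1$ points on a K3 surface. For every line bundle $L$ on $M$,
\[
\chi(M,L)=\binom{\frac12q(c_1(L))+n+1}{n},\qquad\text{where }\ \binom zn=\frac{z(z-1)\cdots(z-n+1)}{n!}.
\]
\end{Thm}

\section{Review: Descent and specialization}

The three lemmas of this section are standard. We include their proofs.

\begin{Lem}\label{descent}
Let $g$ be a fixed-point-free involution of a smooth projective variety $Z$, with quotient $p\colon Z\to Z'$. Let $F$ be a coherent sheaf with $\End(F)=\C$ and $g^*F\cong F$. Then $F\cong p^*F'$ for a coherent sheaf $F'$ on $Z'$, and $\chi(Z,F)$ is even.
\end{Lem}

\begin{proof}
Choose an isomorphism $\phi\colon F\to g^*F$. The automorphism $g^*\phi\circ\phi$ of $F$ is a scalar, and after rescaling $\phi$ it is the identity. Then $\phi$ is a descent datum for the \'etale double cover $p$, which gives $F'$. Since $\td(Z)=p^*\td(Z')$, Hirzebruch--Riemann--Roch gives $\chi(Z,F)=2\chi(Z',F')$.
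\end{proof}

\begin{Lem}\label{test}
Let $E$ be a coherent sheaf on $Y$. If $\pi^*E$ is $\pi^*H$-semistable with Mukai vector $\pi^*v$, then $E$ is $H$-semistable with Mukai vector $v$.
\end{Lem}

\begin{proof}
The functor $\pi^*$ is exact and doubles Hilbert polynomials. So a subsheaf violating the purity or semistability of $E$ would pull back to one doing the same for $\pi^*E$. Finally $v(E)=v$, because $\pi^*$ is injective on Mukai vectors.
\end{proof}

To transfer genericity from $H$ to $\pi^*H$ we will use the condition
\begin{equation}\label{general}
\Pic(\Y)=\pi^*\Pic(Y).
\end{equation}
It holds for a very general Enriques surface, though not for every unnodal one.

\begin{Lem}\label{special}
If Theorem \ref{main} holds for all Enriques surfaces satisfying \eqref{general}, then it holds for all Enriques surfaces.
\end{Lem}

\begin{proof}
Let $Y$, $H$ and $v=mv_0$ be as in the theorem, and embed $Y\subset\P^N$ by $|kH|$ with $k\gg0$. The groups $H^1(\OO_Y(kH))$, $H^2(\OO_Y)$ and $H^2(T_Y)$ vanish. The Euler and normal bundle sequences therefore show that $H^1(N_{Y/\P^N})=0$ and that $H^0(N_{Y/\P^N})\to H^1(T_Y)$ is onto. So a neighbourhood $T$ of $0=[Y]$ in the Hilbert scheme is a smooth irreducible variety, carrying a family of polarized Enriques surfaces $Y_t$ whose Kodaira--Spencer map at $0$ is onto.

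The monodromy on $\Num(Y)$ fixes $H$, and $H^\perp$ is negative definite, so the monodromy group is finite. After replacing $T$ by a connected finite \'etale cover, we may identify all the lattices $\Num(Y_t)$ with $\Num(Y)$. The hypotheses on $v_0$ and the genericity of $H$ are numerical, so they hold on every $Y_t$.

By the local Torelli theorem \cite[Chapter VIII, Section 19]{BHPV}, the period of $\Y_t$ defines a submersion from a ball around $0\in T$ to the smooth quadric in $\P(H^2(\Y,\C)^-)$, where the minus sign denotes the $\iota^*$-anti-invariant part. A non-zero anti-invariant integral class has type $(1,1)$ only along a hyperplane section of this quadric. Hence, for $t$ outside countably many hypersurfaces in the ball, $\Y_t$ has no non-trivial anti-invariant line bundle. For such $t$ and any $L\in\Pic(\Y_t)$, the bundle $L\otimes\iota^*L^{-1}$ is trivial, so $L$ descends by Lemma \ref{descent}. Thus \eqref{general} holds for a Zariski dense set of $t\in T$.

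The relative moduli space of semistable sheaves with fixed Hilbert polynomial is projective over $T$ \cite[Theorem 4.3.7]{HL}. Mukai vectors are locally constant in flat families, so the sheaves of class $v$ form an open and closed subscheme of it. The image of this subscheme in $T$ is closed, and by assumption it is dense. It therefore contains $0$.
\end{proof}

\section{Arithmetic of Mukai vectors}

We first check that Theorem \ref{K3} applies on the cover.

\begin{Lem}\label{pullback}
Assume \eqref{general}. Let $v=(r,c,s)$ be primitive with $r>0$ and $v^2\geq-1$, and let $H$ be generic for $v$. Then $\pi^*v=\ell w$ with $\ell\in\{1,2\}$ and $w$ primitive. Moreover $w^2\geq-2$, and $\pi^*H$ is generic for $w$.
\end{Lem}

\begin{proof}
By \eqref{general}, the map $\pi^*\colon\Num(Y)\to\Pic(\Y)$ is a group isomorphism that doubles intersection numbers. With $a=s+\frac r2$, the divisibility of $\pi^*v=(r,\pi^*c,2a-r)$ is thus $\ell=\gcd(r,c,2a)$, which divides $2\gcd(r,c,a)=2$. We have $w^2=2v^2/\ell^2\geq-2$ and $b(w)=2b(v)/\ell^4\leq2b(v)$. So if $\pi^*\xi$ defined a wall for $w$ through $\pi^*H$, then $\xi$ would define a wall for $v$ through $H$.
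\end{proof}

The next lemma is the heart of the proof.

\begin{Lem}\label{odd}
Let $v$ be a Mukai vector on $Y$ such that $\pi^*v$ is primitive and $n:=v^2+1\geq1$. Then there is a Mukai vector $u$ on $Y$ such that $(u,v)=0$ and $\binom{u^2+n+1}{n}$ is odd.
\end{Lem}

\begin{proof}
Write $v=(r,c,s)$ and $a=s+\frac r2$. If $r$ is odd, then so is $v^2=c^2-2ra+r^2$. In this case $n+1$ is odd, and we take $u=0$.

Suppose that $r$ is even. Then $2s$ is even too, so $c\notin2\Num(Y)$ because $\pi^*v$ is primitive. The lattice $\Num(Y)=U\oplus E_8(-1)$ is generated by isotropic vectors, namely the standard basis $e_1,e_2$ of $U$ and the vectors $x+e_1-\frac{x^2}{2}e_2$ with $x\in E_8(-1)$. As the lattice is unimodular, there is an $f\in\Num(Y)$ with $f^2=0$ and $d:=c.f$ odd. Replacing $f$ by an odd multiple, we may assume that $d\equiv1\pmod{2^n}$. Put
\[
u=\bigl(d,\ af,\ \tfrac d2\bigr).
\]
This is a Mukai vector, and
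\[
(u,v)=ad-ds-\tfrac{rd}{2}=0,\qquad u^2=-d^2 .
\]
Hence
\[
\binom{u^2+n+1}{n}=\prod_{j=1}^n\frac{j+(1-d^2)}{j}.
\]
Since $2^n$ divides $1-d^2$ and $1\leq j<2^n$, the numerator and denominator of each factor have the same $2$-adic valuation. So the product is odd.
\end{proof}

\section{Existence of invariant stable sheaves}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{fixed}]
Put $w=\pi^*v$ and $n=v^2+1$, so that $w^2=2n-2\geq-2$. Theorem \ref{K3} applies to $M=M_{\pi^*H,\Y}(w)$. Since $\iota^*$ fixes $w$ and $\pi^*H$, it acts on the moduli functor. It induces an automorphism $\sigma\colon[F]\mapsto[\iota^*F]$ of $M$ with $\sigma^2=\mathrm{id}$, and we must show that $\sigma$ has a fixed point. If $n=0$ then $M$ is a point, so assume that $n\geq1$.

Take $u$ as in Lemma \ref{odd}. By \eqref{pi}, $\pi^*u$ is an integral algebraic class in $w^\perp$ of square $2u^2$. By Theorem \ref{K3}(b) there is a line bundle $L$ on $M$ with $c_1(L)=\theta(\pi^*u)$, and $q(c_1(L))=2u^2$. Theorem \ref{RR} now shows that
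\[
\chi(M,L)=\binom{u^2+n+1}{n}\quad\text{is odd.}
\]

If $\EE$ is a quasi-universal family, then so is $(\sigma\times\iota)^*\EE$; its fibre over $[F]$ is $\iota^*\iota^*F^{\oplus\rho}=F^{\oplus\rho}$. Computing $\theta$ with these two families gives $\sigma^*\theta(x)=\theta(\iota^*x)$ for all $x\in w^\perp$. The class $\pi^*u$ is $\iota^*$-invariant, so $c_1(\sigma^*L)=c_1(L)$. As $M$ is simply connected, it follows that $\sigma^*L\cong L$.

If $\sigma$ had no fixed point, then $\chi(M,L)$ would be even by Lemma \ref{descent}. So $\sigma$ has a fixed point.
\end{proof}

\section{Non-emptiness of \texorpdfstring{$M_{H,Y}(mv_0)$}{the moduli space}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{special} we may assume \eqref{general}. Write $\pi^*v_0=\ell w$ as in Lemma \ref{pullback}.

If $\ell=1$, Theorem \ref{fixed} gives a stable sheaf $F\cong\iota^*F$ with Mukai vector $\pi^*v_0$. Stable sheaves are simple, so $F\cong\pi^*E$ for some sheaf $E$ on $Y$ by Lemma \ref{descent}.

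If $\ell=2$, Theorem \ref{K3}(a) gives a stable sheaf $F$ with Mukai vector $w$, and we put $E=\pi_*F$. Since $\iota^*$ fixes $w$ and $\pi^*H$, the sheaf $\pi^*E\cong F\oplus\iota^*F$ is a sum of two stable sheaves with Mukai vector $w$.

In both cases $\pi^*E$ is semistable with Mukai vector $\pi^*v_0$. By Lemma \ref{test}, $E$ is $H$-semistable with Mukai vector $v_0$. Hence $E^{\oplus m}$ defines a point of $M_{H,Y}(mv_0)$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[EGL01]{EGL01} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[GHJ]{GHJ} M. Gross, D. Huybrechts and D. Joyce, \emph{Calabi--Yau manifolds and related geometries}, Springer, 2003.

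\bibitem[Hau10]{Hau10} M. Hauzer, \emph{On moduli spaces of semistable sheaves on Enriques surfaces}, Ann. Polon. Math. \textbf{99} (2010), 305--321.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kim98]{Kim98} H. Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. \textbf{150} (1998), 85--94.

\bibitem[Kim06]{Kim06} H. Kim, \emph{Stable vector bundles of rank two on Enriques surfaces}, J. Korean Math. Soc. \textbf{43} (2006), 765--782.

\bibitem[MM26]{MM26} E. Macr\`i and G. Mongardi, \emph{The classification of Enriques manifolds of $\mathrm{K3}^{[n]}$-type}, arXiv:2612.39645.

\bibitem[Muk87]{Muk87} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

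\bibitem[Nue14]{Nue14} H. Nuer, \emph{A note on the existence of stable vector bundles on Enriques surfaces}, arXiv:1406.3328.

\bibitem[OG97]{OG97} K. O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. \textbf{6} (1997), 599--644.

\bibitem[OS11]{OS11} K. Oguiso and S. Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235.

\bibitem[Ree24]{Ree24} F. Reede, \emph{Enriques surfaces with trivial Brauer map and involutions on hyperk\"ahler manifolds}, arXiv:2402.07611.

\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Yos03]{Yos03} K. Yoshioka, \emph{Twisted stability and Fourier--Mukai transform I}, Compositio Math. \textbf{138} (2003), 261--288.

\bibitem[Yos17]{Yos17} K. Yoshioka, \emph{A note on stable sheaves on Enriques surfaces}, Tohoku Math. J. \textbf{69} (2017), 369--382; arXiv:1410.1794.

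\end{thebibliography}

\end{document}
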